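\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Tr}{{\rm Tr}}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE SECOND ORDER ESTIMATE FOR GENERAL
COMPLEX HESSIAN EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the Aubin-Yau inequality from the determinant to all elementary
symmetric functions, and obtain a short proof of the $C^2$ estimate of
Phong, Picard and Zhang for complex Hessian equations whose right-hand side
involves the gradient.
\end{abstract}

\section{Introduction}

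Fix a compact K\"ahler manifold $(X,\omega)$ of complex dimension $n\geq2$,
an integer $1\leq k\leq n$, and a real $(1,1)$ form $\chi(z,u)$, which is
allowed to vary with the value of the unknown function $u$. We say that $u$
is $\chi$-plurisubharmonic when the form
\begin{equation}
g=\chi(z,u)+i\ddb u
\end{equation}
is positive. The subject of this note is the equation
\begin{equation}\label{equation}
\big(\chi(z,u)+i\ddb u\big)^k\wedge\omega^{n-k}=\psi(z,Du,u)\,\omega^n,
\end{equation}
in which $\psi(z,v,u)$ is a smooth positive function on
$(T^{1,0}X)^*\times{\bf R}$.

\medskip
When $\psi$ does not involve the gradient, second order estimates go back to
Aubin \cite{Aubin} and Yau \cite{Yau} for $k=n$, and to Hou-Ma-Wu \cite{HMW}
for general $k$. Gradient terms occur, for instance, in the work of Fu-Yau
\cite{FY} on the Strominger system. For an arbitrary $\psi(z,Du,u)$, the
estimate for $\chi$-plurisubharmonic solutions is due to Phong-Picard-Zhang
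\cite{PPZ}, who built on the work of Guan-Ren-Wang \cite{GRW} and Li-Ren-Wang
\cite{LRW} on real equations. It was carried over to Hermitian manifolds by
Dong-Li \cite{DL} and Dong \cite{Dong}.

\medskip
Most of the labor in these works goes into the third order terms. The proof
in \cite{PPZ} differentiates a high power sum of the eigenvalues
$\lambda_1\geq\cdots\geq\lambda_n$ of $g$, and then iterates over the possible
gaps between eigenvalues, using at each stage a concavity inequality for a
quotient $\sigma_k/\sigma_\ell$. In the real case, Chu \cite{Chu} shortened
the first step by working with a perturbation of $\lambda_1$, and kept the
iteration. Zhang \cite{Zhang} replaced the iteration by a concavity inequality
valid for large $\lambda_1$, whose proof rests on a quantitative study of the
Hessian of $\sigma_k/\sigma_{k-1}$. This approach, adapted to the complex case
by Chen-Tu-Xiang \cite{CTX} and Dong-Zhang \cite{DZ}, also reaches semi-convex
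solutions, which we do not consider. For real equations with $k\geq n/2$, Yan
\cite{Yan} has recently treated all admissible solutions.

\medskip
Our purpose is to show that, in the setting of \cite{PPZ}, one application of
the Cauchy-Schwarz inequality takes care of the third order terms. This gives
a new proof of the main theorem of that paper.

\begin{theorem}[Phong-Picard-Zhang]\label{main}
On a compact K\"ahler manifold $(X,\omega)$, let $u\in C^4(X)$ be a
$\chi$-plurisubharmonic solution of \eqref{equation}, where
$\chi(z,u)\geq\e\omega$ for some $\e>0$. Then
\begin{equation}
|D\bar Du|_\omega\leq C.
\end{equation}
Apart from the background $(X,\omega)$, the constant $C$ depends only on $\e$,
$n$, $k$, $\sup_X|u|$, $\sup_X|Du|$, $\|\chi\|_{C^2}$, $\inf\psi$ and
$\|\psi\|_{C^2}$. The last three quantities are taken over the values of $u$
and $Du$ allowed by the bounds on $|u|$ and $|Du|$.
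\end{theorem}

It is pointed out in \cite{PPZ} that the hypothesis $g>0$ can be weakened to
$g\in\Gamma_{k+1}$. Our proof gives this as well, see Remark \ref{remarkcone}.

\medskip
We apply the maximum principle to a function with leading term
$\log(\Tr_\omega g+A)$, for an explicit constant $A$. Thus no eigenvalue is
differentiated, the relative sizes of the eigenvalues play no role, and all
directions and all values of $k$ are treated alike. The only inequalities
about $\sigma_k$ that we quote for Theorem \ref{main} are the concavity of
$\log\sigma_k$ and Newton's inequality. The new ingredient is Lemma
\ref{key}, which comes from the identity \eqref{identity}. For $k=n$ it is the
classical inequality of Aubin and Yau. For the real $\sigma_2$ equation,
differential inequalities for the logarithm of the trace, and of a shifted
trace, were found by Qiu \cite{Qiu} and Shankar-Yuan \cite{SY}; see also
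\cite{CLZ} for convex solutions with $k=3$. The lower order part
$N|Du|^2-Mu$ of our test function, and the routine computations for it, are
taken from \cite{PPZ}.

\section{Preliminaries}

We write $\sigma_\ell$ for the $\ell$-th elementary symmetric function, with
$\sigma_0=1$, and with $\sigma_\ell=0$ if $\ell$ is negative or exceeds the
number of variables. The vectors $(\lambda|p)$ and $(\lambda|pq)$ are obtained
from $\lambda\in{\bf R}^n$ by deleting the indicated entries, so that
\begin{equation}\label{expand}
\sigma_\ell(\lambda)=\lambda_p\,\sigma_{\ell-1}(\lambda|p)+\sigma_\ell(\lambda|p).
\end{equation}
The G{\aa}rding cones are $\Gamma_\ell=\{\sigma_1>0,\dots,\sigma_\ell>0\}$, and
$\Gamma_n$ is the positive orthant. For $\lambda\in\Gamma_n$, set $c_{pp}=0$ and
\begin{equation}
f_p=\frac{\sigma_{k-1}(\lambda|p)}{\sigma_k(\lambda)},\qquad
c_{pq}=\frac{\sigma_{k-2}(\lambda|pq)}{\sigma_k(\lambda)}\ \ (p\neq q),\qquad
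H_{pq}=f_pf_q-c_{pq}.
\end{equation}
Then $(f_p)$ is the gradient of $\log\sigma_k$, and $(-H_{pq})$ is its Hessian.
We have $f_p>0$, $c_{pq}\geq0$, $\sum_pf_p\lambda_p=k$, and by \eqref{expand},
\begin{equation}\label{difference}
f_p-f_i=(\lambda_i-\lambda_p)\,c_{ip}.
\end{equation}
The matrix $H$ has two classical properties.
\begin{itemize}
\item[(a)] {\it It is positive semidefinite.} Indeed $\sigma_k^{1/k}$, and hence
$\log\sigma_k$, is concave on $\Gamma_k$ \cite{Garding,CNS}.
\item[(b)] {\it Its entries are nonnegative.} Indeed $H_{pp}=f_p^2$, and for
$p\neq q$, \eqref{expand} gives
\[
\sigma_k(\lambda)^2H_{pq}
=\sigma_{k-1}(\lambda|pq)^2-\sigma_k(\lambda|pq)\,\sigma_{k-2}(\lambda|pq).
\]
By Newton's inequality \cite{HLP}, $\sigma_{k-1}^2\geq\sigma_k\sigma_{k-2}$ at
every real vector. (This observation is also used in \cite{GRW,PPZ}.)
\end{itemize}
We shall also need the quotients
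$\rho_i=\sigma_k(\lambda|i)/\sigma_{k-1}(\lambda|i)$, familiar from \cite{HS}.
They satisfy
\begin{equation}\label{rho}
\frac1{f_i}=\lambda_i+\rho_i,\qquad 0\leq\rho_i\leq(n-k)\,\sigma_k(\lambda)^{1/k}.
\end{equation}
The equality is \eqref{expand}. For the upper bound, each monomial of
$\sigma_k(\lambda|i)$ is at most $\sigma_k(\lambda)$, and so has a factor which
is at most $\sigma_k(\lambda)^{1/k}$. Removing this factor leaves a monomial of
$\sigma_{k-1}(\lambda|i)$, and each of these arises at most $n-k$ times.

\medskip
Now let $u$ be as in Theorem \ref{main}, and let $\lambda$ be the vector of
eigenvalues of $g$ relative to $\omega$, in any order. Equation
\eqref{equation} reads
\begin{equation}\label{logeq}
\log\sigma_k(\lambda)=h(z,Du,u),\qquad h=\log\Big(\binom nk\psi\Big).
\end{equation}
The letter $C$, and the constants implicit in $O(\cdot)$, depend only on the
data listed in the theorem. Define
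\begin{equation}
S=\Tr_\omega g+A,\qquad A=1+n(n-k)\sup_X\sigma_k(\lambda)^{1/k}.
\end{equation}
By the equation, $1\leq A\leq C$. From \eqref{rho} and $g>0$ we obtain
\begin{equation}\label{Sbounds}
\frac1{f_i}\leq\sigma_1(\lambda)+n\rho_i\leq S,\qquad
C^{-1}S\leq1+|D\bar Du|\leq CS.
\end{equation}

Covariant derivatives $D$ and norms are those of $\omega$. We compute at the
center of a normal coordinate system for $\omega$, chosen so that
$g_{\bar qp}=\lambda_p\delta_{pq}$ there. Put
\[
\F=\sum_pf_p,\qquad
w_p^2=\sum_m\big(|D_pD_mu|^2+|D_pD_{\bar m}u|^2\big),\qquad
W=\sum_pf_pw_p^2.
\]
Since $f_p\geq1/S$ for every $p$, \eqref{Sbounds} yields
\begin{equation}\label{coercive}
\F+W\geq\frac{1+|DDu|^2+|D\bar Du|^2}{S}\geq\frac SC.
\end{equation}
The first derivatives of $\chi(z,u(z))$ are $O(1)$, and its mixed second
derivatives are $O(1+|D\bar Du|)=O(S)$. As $\omega$ is K\"ahler, commuting
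derivatives of $u$ produces only curvature terms, and we have
\begin{align}
D_pg_{\bar pi}&=D_ig_{\bar pp}+O(1),&
D_pD_{\bar p}g_{\bar ii}&=D_iD_{\bar i}g_{\bar pp}+O(S),\label{commute1}\\
D_pD_{\bar p}D_mu&=D_mg_{\bar pp}+O(1),&
D_pD_{\bar p}D_{\bar m}u&=D_{\bar m}g_{\bar pp}+O(1).\label{commute2}
\end{align}

As a function of a matrix, $\sigma_k$ is the sum of the principal $k\times k$
minors. Hence, up to terms of order three in $B$,
\[
\frac{\sigma_k({\rm diag}\,\lambda+B)}{\sigma_k(\lambda)}
=1+\sum_pf_pB_{\bar pp}
+\frac12\sum_{p,q}c_{pq}\big(B_{\bar pp}B_{\bar qq}-B_{\bar pq}B_{\bar qp}\big).
\]
The first two derivatives of \eqref{logeq} are therefore
\begin{align}
\sum_pf_pD_mg_{\bar pp}
&=\sum_\ell\big(h_{v_\ell}D_mD_\ell u+h_{\bar v_\ell}D_mD_{\bar\ell}u\big)+O(1),
\label{once}\\
\sum_pf_pD_iD_{\bar i}g_{\bar pp}
&=\sum_{p,q}H_{pq}D_ig_{\bar pp}\overline{D_ig_{\bar qq}}
+\sum_{p,q}c_{pq}|D_ig_{\bar pq}|^2\nonumber\\
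&\quad+2\Re\sum_\ell h_{v_\ell}D_\ell g_{\bar ii}
+O\big(1+|DDu|^2+|D\bar Du|^2\big).\label{twice}
\end{align}
We use the following operator on real functions:
\[
\LL\varphi=\sum_pf_pD_pD_{\bar p}\varphi-2\Re\sum_\ell h_{v_\ell}D_\ell\varphi.
\]
Sum \eqref{twice} over $i$, and among the nonnegative terms
$c_{pq}|D_ig_{\bar pq}|^2$ keep only those with $i=p$. After relabeling the
indices, \eqref{commute1} and \eqref{coercive} give
\begin{equation}\label{LS}
\frac{\LL S}{S}\geq\frac1S\sum_iQ_i-C(\F+W),
\end{equation}
where
\begin{equation}\label{Qi}
Q_i=\sum_{p,q}H_{pq}D_ig_{\bar pp}\overline{D_ig_{\bar qq}}
+\sum_pc_{ip}|D_pg_{\bar pi}|^2.
\end{equation}
Next, for $|Du|^2=\sum_mD_mu\,D_{\bar m}u$, we find from \eqref{commute2} that
\[
\sum_pf_pD_pD_{\bar p}|Du|^2
=W+2\Re\sum_mD_{\bar m}u\sum_pf_pD_mg_{\bar pp}+O(\F).
\]
By \eqref{once}, the middle term on the right equals
$2\Re\sum_\ell h_{v_\ell}D_\ell|Du|^2+O(1)$. Thus
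\begin{equation}\label{LDu}
\LL|Du|^2\geq W-C(1+\F).
\end{equation}
Finally, the hypothesis $\chi\geq\e\omega$ gives
\begin{equation}\label{Lu}
-\LL u=\sum_pf_p(\chi_{\bar pp}-\lambda_p)+O(1)\geq\e\F-C.
\end{equation}

\section{The $C^2$ estimate}

To prove Theorem \ref{main}, consider the $C^2$ function
\begin{equation}
G=\log S+N|Du|^2-Mu.
\end{equation}
The constants $M\geq N\geq1$ will be fixed at the end, and until then $C$ is
independent of them. We work at a point $z_0$ where $G$ attains its maximum.
There $DG=0$, so that
\begin{equation}\label{critical}
\frac{|D_iS|}{S}=\big|ND_i|Du|^2-MD_iu\big|\leq C(Nw_i+M)\leq CM(1+w_i^2).
\end{equation}
Moreover $\LL G\leq0$. By \eqref{LS}, \eqref{LDu} and \eqref{Lu}, this implies
\begin{equation}\label{mainineq}
0\geq\frac1S\sum_i\Big(Q_i-\frac{f_i|D_iS|^2}{S}\Big)
+(N-C)W+(\e M-CN)\F-CM.
\end{equation}

\subsection{An Inequality for the Third Order Terms}

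The following lemma bounds the sum in \eqref{mainineq} from below. It involves
two vectors $\xi$ and $\eta$ only because $g$ need not be closed. When
$\xi=\eta$, the weights $\theta_p$ drop out.

\begin{lemma}\label{key}
Let $\lambda\in\Gamma_n$ and fix an index $i$. There are numbers
$\theta_1,\dots,\theta_n\in[0,1]$ such that, for all $\xi,\eta\in{\bf C}^n$,
\begin{equation}\label{keyineq}
\sum_{p,q}H_{pq}\xi_p\bar\xi_q+\sum_pc_{ip}|\eta_p|^2
\geq\frac{f_i}{\sigma_1(\lambda)+n\rho_i}\,
\Big|\sum_p\big((1-\theta_p)\xi_p+\theta_p\eta_p\big)\Big|^2.
\end{equation}
\end{lemma}
{\it Proof.} Let $\mu_p=\lambda_p+\rho_i>0$. Then $\mu_if_i=1$ by \eqref{rho},
so $\mu_iH_{ip}=f_p-\mu_ic_{ip}$. In view of \eqref{difference}, we have for
every $p$
\begin{equation}\label{identity}
\mu_iH_{ip}+\mu_pc_{ip}=f_p-(\lambda_i-\lambda_p)c_{ip}=f_i.
\end{equation}
Both terms on the left are nonnegative, the first by (b). We can therefore
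write
\[
\mu_iH_{ip}=(1-\theta_p)f_i,\qquad\mu_pc_{ip}=\theta_pf_i,
\]
with $0\leq\theta_p\leq1$ and $\theta_i=0$.

By (a), the Hermitian form
\[
\big\langle(\xi,\eta),(\xi',\eta')\big\rangle
=\sum_{p,q}H_{pq}\xi_p\overline{\xi'_q}+\sum_pc_{ip}\eta_p\overline{\eta'_p}
\]
on ${\bf C}^n\oplus{\bf C}^n$ is positive semidefinite. Take $x=(\xi,\eta)$ and
$y=(\mu_ie_i,\mu)$, where $e_i$ is the $i$-th standard basis vector. The left
side of \eqref{keyineq} is $\langle x,x\rangle$, while
\begin{align}
\langle x,y\rangle&=f_i\sum_p\big((1-\theta_p)\xi_p+\theta_p\eta_p\big),\nonumber\\
\langle y,y\rangle&=f_i\Big(\mu_i+\sum_{p\neq i}\theta_p\mu_p\Big)
\leq f_i\sum_p\mu_p=f_i\big(\sigma_1(\lambda)+n\rho_i\big).\label{yy}
\end{align}
The lemma now follows from
$|\langle x,y\rangle|^2\leq\langle x,x\rangle\langle y,y\rangle$. Q.E.D.

\subsection{Concluding the Proof}

For each $i$, apply Lemma \ref{key} with $\xi_p=D_ig_{\bar pp}$ and
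$\eta_p=D_pg_{\bar pi}$, so that the left side of \eqref{keyineq} is $Q_i$. We
have $\sum_p\xi_p=D_iS$, and $\eta_p-\xi_p=O(1)$ by \eqref{commute1}. Since
$\sigma_1(\lambda)+n\rho_i\leq S$,
\begin{equation}\label{Qbound}
Q_i\geq\frac{f_i}{S}\,\big|D_iS+O(1)\big|^2
\geq\frac{f_i|D_iS|^2}{S}-Cf_i\frac{|D_iS|}{S}.
\end{equation}
Together with \eqref{critical}, this shows that
\[
\frac1S\sum_i\Big(Q_i-\frac{f_i|D_iS|^2}{S}\Big)\geq-\frac{CM}{S}\,(\F+W).
\]
Hence either $S(z_0)\leq M$, or \eqref{mainineq} gives
\[
0\geq(N-C_0)W+(\e M-C_0N)\F-C_0M,
\]
with a constant $C_0$ which depends only on the data, and not on $N$ or $M$.
Choose $N=C_0+1$ and $M=N+(C_0N+1)/\e$. In the second case we obtain
$\F+W\leq C_0M$, and then $S(z_0)\leq CM$ by \eqref{coercive}. So $S(z_0)$ is
bounded in both cases. As $G\leq G(z_0)$ and $|u|$, $|Du|$ are bounded, $S\leq C$
on all of $X$. By \eqref{Sbounds}, Theorem \ref{main} is proved. Q.E.D.

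\begin{remark}\label{remarkcone}
{\rm
Let $k<n$, and assume only that $\lambda\in\Gamma_{k+1}$. We check that the
proof still applies. Recall two standard facts \cite{HS,Wang}: if
$x\in\Gamma_\ell$, then $(x|i)\in\Gamma_{\ell-1}$, and Maclaurin's inequality
$\sigma_\ell(x)^{(\ell-1)/\ell}\leq C\sigma_{\ell-1}(x)$ holds. The first gives
$f_p>0$, $c_{pq}\geq0$ and $\sigma_k(\lambda|i)>0$. Since
$\sum_i\sigma_k(\lambda|i)=(n-k)\sigma_k(\lambda)$, the second gives
\[
0<\rho_i\leq C\sigma_k(\lambda|i)^{1/k}\leq C\sigma_k(\lambda)^{1/k}.
\]
Also $|\lambda|\leq\sigma_1(\lambda)$, because $\sigma_2(\lambda)>0$. Thus
\eqref{Sbounds} holds once $A$ is enlarged. Properties (a) and (b) are
unchanged.

In Lemma \ref{key}, some $\mu_p$ may now be negative. However, $\mu_i=1/f_i>0$,
so $\theta_p\leq1$ as before. Euler's identities
$\sum_p\lambda_pc_{ip}=(k-1)f_i$ and $\sum_p\lambda_pH_{ip}=f_i$ give
\[
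\sum_p\theta_p\geq k-1\geq0,\qquad\sum_p(1-\theta_p)\lambda_p=\mu_i.
\]
The first relation implies $|\theta_p|\leq n$, which suffices for
\eqref{Qbound}. The second implies
$\mu_i+\sum_p\theta_p\mu_p=\sigma_1(\lambda)+\rho_i\sum_p\theta_p
\leq\sigma_1(\lambda)+n\rho_i$, which is \eqref{yy}. The positivity of $g$ was
used nowhere else.
}
\end{remark}

\end{document}
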